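\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\OO}{\mathcal{O}_K}
\newcommand{\A}{\mathcal{A}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\w}{\mathfrak{w}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\ord}{ord}

\title[Bounded Gaps in Arbitrary Dense Sets of Prime Ideals]{Bounded Gaps in Arbitrary Dense Sets of Prime Ideals}
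\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
We prove that in a number field of unit rank at least $3$, every set of prime ideals of positive upper density $\delta$ contains infinitely many pairs whose generators lie a bounded distance apart. No equidistribution hypothesis is made on the set. The gap lies in a box of volume $O(\delta^{-1}\log^2(2/\delta))$, and the exponent of $\delta$ is best possible. When the unit rank is large in terms of $m$ alone, we obtain clusters of $m$ primes in a box whose volume is polynomial in $1/\delta$. As applications, we find bounded gaps between generators of the primes in Duke's polynomially shrinking regions, and we show that any dense set of rational primes contains infinitely many pairs with $p-q=2^a3^b5^ch$ and $h$ bounded.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

No polynomial in one variable of degree at least two is known to take infinitely many prime values. A classical substitute is to look for prime values of a form in several variables while keeping all but one of the variables small. Let $K$ be a number field of degree $n$, let $\fa\subset\OO$ be a nonzero ideal with $\Z$-basis $\alpha_1,\ldots,\alpha_n$, and consider the norm form
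\[
F(\vec x)=\N_{K/\Q}(x_1\alpha_1+\cdots+x_n\alpha_n)/\N\fa .
\]
Let $\mathcal D_\theta$ be the set of primes $p=F(\vec x)$ with $\vec x\in\Z^n$ and $|x_j|\le p^{1/n-\theta}$ for all $j\ge2$. For a basis normalized as in \cite[Section 3.2]{Duke}, with $\alpha_1$ totally positive, Duke \cite[Theorem 3.2]{Duke} proved that
\begin{equation}\label{eq:duke}
\#\{p\le x:p\in\mathcal D_\theta\}\gg\frac{x^{1-(n-1)\theta}}{\log x}\qquad\Big(0\le\theta<\frac1{3n}\Big).
\end{equation}

After Zhang \cite{Zhang}, Maynard \cite{May1} and Tao proved that there are bounded gaps between primes, it became natural to ask which special sets of primes have the same property. Thorner answered this for Chebotarev sets \cite{Th1}, and then for primes whose Hecke angles lie in a fixed region \cite{Th2}. The latter include the primes $F(\vec x)$ with $\vec x$ in a fixed cone, and the primes at which a diagonal curve has normalized Frobenius trace in a fixed interval. Gillman, Kural, Pascadi, Peng and Sah \cite{GKPPS} considered Sato--Tate intervals. Castillo, Hall, Lemke Oliver, Pollack and Thompson \cite{CHLPT} found bounded gaps between the prime elements of any number field. Their notion of a gap, the distance between the vectors $\vec x$, is the one we use here.

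All of these results rest on a Bombieri--Vinogradov theorem for the set in question; see \cite{May2} for an axiomatic treatment. For a set of relative density $\delta$, the sieve finds on the order of $\delta\log k$ members among $k$ shifts. The resulting gap is therefore exponential in $1/\delta$, whatever the level of distribution. For the same reason the method of \cite{Th2} does not reach the sets $\mathcal D_\theta$ with $\theta>0$, although a Bombieri--Vinogradov theorem for shrinking sectors is now known \cite{KOPSZ}.

Over $\Q$, some hypothesis beyond density is unavoidable. By Brun's sieve, deleting every prime $p$ which has another prime within $\sqrt{\log p}$ leaves a set of density one without bounded gaps. For arbitrary dense sets one has instead the progressions of Green and Tao \cite{GT1}, the constellations in number fields of Kai, Mimura, Munemasa, Seki and Yoshino \cite{KMMSY}, and the progressions with polylogarithmic step of Tao and Ziegler \cite{TZ} and Shao \cite{Shao}.

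We show that density alone suffices once $K$ has three independent units. Let $\|\cdot\|$ be the maximum norm on $\fa\cong\Z^n$. For $\alpha\in\fa$ write $[\alpha]=\alpha\fa^{-1}$, and call $\alpha$ \emph{prime} if $[\alpha]$ is a nonzero prime ideal. Define
\[
r(2)=3,\qquad r(m)=m2^{2^m}\quad(m\ge3),\qquad H_m(\delta)=\delta^{1-m}\big(\log(2/\delta)\big)^2 .
\]

\begin{theorem}\label{thm:units}
Let $m\ge2$, and suppose that $\OO^\times$ has rank $r\ge r(m)$. There is a constant $C$, depending only on $m$, $K$, $\fa$ and its basis, with the following property. Let $0<\delta\le1$, let $x$ be sufficiently large in terms of these data and $\delta$, and let $\PP$ be any set of at least $\delta x/\log x$ prime ideals of norm at most $x$ in the ideal class of $\fa^{-1}$. Then there are distinct $h_1,\ldots,h_m\in\fa$ with $\|h_i\|^n\le CH_m(\delta)$ such that
\[
\#\{\beta\in\fa:[\beta+h_1],\ldots,[\beta+h_m]\textup{ lie in $\PP$ and have distinct norms}\}\gg_\delta x(\log x)^{r-m}.
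\]
\end{theorem}

There are finitely many choices for the $h_i$. Hence every set of prime ideals of positive upper density contains, in a suitable ideal class, infinitely many translates of one fixed $m$-tuple. The case $m=2$ covers all totally real fields of degree at least $4$ and all fields of degree at least $7$. It applies to every Hecke, Chebotarev or Sato--Tate condition which holds with positive density, and to some color class in any finite coloring of the primes. For example, if a set of primes $p\equiv1\pmod{11}$ is defined by any condition on the number of points of $y^2=x^{11}+1$ modulo $p$ and has density $\delta>0$, then infinitely many pairs of them have prime factors in $\Z[e^{2\pi i/11}]$ whose difference has norm $O(\delta^{-1}\log^2(2/\delta))$.

Our second result shows that the power of $\delta$ in $H_2(\delta)$ cannot be improved.

\begin{theorem}\label{thm:sharp}
Let $K$ be any number field, $\fa=\OO$, and $0<\epsilon<1$. For arbitrarily small $\delta$ there is a set $\PP$ of principal prime ideals, of density at least $\delta$, such that $\|\beta-\beta'\|^n\ge\delta^{-1+\epsilon}$ whenever $\beta\ne\beta'$ generate ideals in $\PP$.
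\end{theorem}

We deduce Theorem \ref{thm:units} from a local statement which holds in every number field. Let $\gamma_1,\ldots,\gamma_r$ be multiplicatively independent nonzero elements of $\OO$, not necessarily units, and put $\Gamma=\{\gamma_1^{a_1}\cdots\gamma_r^{a_r}:a_j\ge1\}$. A \emph{cube of side $X$} is any translate of $\{1,\ldots,X\}^n$ in $\fa$.

\begin{theorem}\label{thm:cube}
Let $m\ge2$ and $r\ge r(m)$. There is a constant $C$, depending only on $m$, $K$, the $\gamma_j$, $\fa$ and its basis, with the following property. Let $0<\delta\le1$, and let $X$ be sufficiently large in terms of these data and $\delta$. Let $\A$ be a set of at least $\delta X^n/\log X$ prime elements $\alpha$, all lying in one cube of side $X$ and satisfying $\N[\alpha]>\sqrt X$. Then there are distinct $h_1,\ldots,h_m\in\fa$ with $\|h_i\|^n\le CH_m(\delta)$, and $\gg_\delta X^n(\log X)^{r-m}$ pairs $(\alpha,u)\in\fa\times\Gamma$, such that
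\[
\alpha+uh_1,\ \ldots,\ \alpha+uh_m\in\A
\]
and the ideals $[\alpha+uh_i]$ have distinct norms.
\end{theorem}

The position of the cube plays no role, so the theorem also applies to Duke's sets of density zero.

\begin{corollary}\label{cor:duke}
Suppose that $\OO^\times$ has rank at least $r(m)$, and let $F$ and $\theta$ be as in \eqref{eq:duke}. There are $\vec h_1,\ldots,\vec h_m\in\Z^n$ such that $F(\vec y+\vec h_1),\ldots,F(\vec y+\vec h_m)$ are distinct primes in $\mathcal D_\theta$ for infinitely many $\vec y\in\Z^n$.
\end{corollary}

The same conclusion holds for every $\theta<1/n$ for which the lower bound in \eqref{eq:duke} is true. Taking instead $K=\Q$ and $(\gamma_1,\gamma_2,\gamma_3)=(2,3,5)$ in Theorem \ref{thm:cube}, we obtain at once a result about rational primes.

\begin{corollary}
There is an absolute constant $C$ such that if $\PP$ is a set of primes of upper relative density $\delta>0$, then for some $1\le h\le C\delta^{-1}\log^2(2/\delta)$ there are infinitely many pairs $p,q\in\PP$ with $p-q$ of the form $2^a3^b5^ch$. In particular, for the primes $x^2+y^2=p$ with $|x|\le\epsilon\sqrt p$, where $0<\epsilon<\frac12$, one may take $h\ll\epsilon^{-1}\log^2(1/\epsilon)$.
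\end{corollary}

We do not bound the differences between the rational primes in $\mathcal D_\theta$ themselves. We also leave open whether dense sets have bounded gaps in unit rank $1$ or $2$, and our value of $r(m)$ for $m\ge3$ is presumably far from the truth.

The idea of the proof is that a gap $h$ may be replaced by $uh$ for any unit $u$ without changing the ideals involved. This turns one gap into an average over $(\log X)^r$ gaps, much as dilation by primes does in Tao's work on Chowla's conjecture \cite{Tao}. For a dense subset of the lattice, the pigeonhole principle would then finish the argument. To pass to dense subsets of the primes we use a sieve majorant, as in \cite{GT1}, and compare mean squares with and without the majorant, as in the densification of Conlon, Fox and Zhao \cite{CFZ}. We do not construct a bounded dense model. Instead we transfer a spectral form of the pigeonhole principle, in the manner of Hoffman's bound for independent sets. This needs only quadratic information, which is why the number of units does not depend on $\delta$.

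In Section 2 we estimate sums of Romanoff type, and in Section 3 we use them to evaluate correlations of sieve weights along elements of $\Gamma$. Sections 4 and 5 contain the transference inequality. In Section 6 we choose residue classes and prove the results stated above.

Throughout, implied constants and the constants $c_1,c_2,\ldots$ may depend on $m$, $K$, the $\gamma_j$, $\fa$ and its basis; any other dependence is indicated. We write $\E$ for an average over a finite set and $\varphi$ for Euler's function on ideals. Mertens' estimates for $K$ are used without comment.

\section{Estimates of Romanoff type}

Put $\gamma=\gamma_1$. Let $\kappa\ge1$ be an integer, let $D\ge1$, and let $\w$ be a squarefree ideal divisible by every prime factor of $\gamma$. Define
\[
\RR(\kappa,\w,D)=\sum_{\substack{\fd\ne\OO\\(\fd,\w)=1}}\frac{\mu^2(\fd)D^{\omega(\fd)}}{\N\fd\cdot\ord_\fd(\gamma^\kappa)},
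\]
where $\omega(\fd)$ counts prime factors and $\ord_\fd$ is the multiplicative order modulo $\fd$. Such series go back to Romanoff \cite{Rom}. They enter through the following observation.

\begin{lemma}\label{lem:moment}
Let $\zeta,\xi\in\fa$, where $\zeta\neq0$ and every prime factor of $[\zeta]$ divides $\w$. If $\mathcal Q$ is a finite set of primes not dividing $\w$, then
\[
\frac1L\sum_{a=1}^L\ \prod_{\substack{\p\in\mathcal Q\\ \p\mid[\zeta\gamma^{\kappa a}+\xi]}}\Big(1+\frac D{\N\p}\Big)\le1+\RR(\kappa,\w,D)+\frac1L\prod_{\p\in\mathcal Q}\Big(1+\frac D{\N\p}\Big).
\]
The last term may be omitted if $\ord_\p(\gamma^\kappa)\mid L$ for all $\p\in\mathcal Q$.
\end{lemma}

\begin{proof}
Expand the product as a sum over $\fd$. The integers $a$ with $\fd\mid[\zeta\gamma^{\kappa a}+\xi]$ occupy at most one residue class modulo $\ord_\fd(\gamma^\kappa)$.
\end{proof}

We need $\RR$ to be small in two situations. The first uses an argument of Erd\H os \cite{Erd}.

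\begin{theorem}\label{thm:rom}
\textup{(i)} There is a constant $c_1$ such that if $D\ge2$ and $\w$ is divisible by all primes of norm at most $\exp(c_1\log^2D)$, then $\RR(1,\w,D)\le1/D$.

\textup{(ii)} For every $y\ge2$ there is an integer $\kappa\geq 1$ such that the product $\w$ of the primes dividing $\gamma(\gamma^\kappa-1)$ is divisible by all primes of norm at most $y$ and satisfies $\RR(\kappa,\w,y)\le1/y$.
\end{theorem}

\begin{proof}
If $\mathfrak b$ is a nonzero ideal with $\log\N\mathfrak b\le Y$ and $Y\ge3$, then separating the primes of norm at most $Y$ gives
\begin{equation}\label{eq:loglog}
\sum_{\p\mid\mathfrak b}\frac1{\N\p}\le\log\log Y+O(1).
\end{equation}
Also $\log|\N_{K/\Q}(\gamma^a-1)|\ll a$. Let $\sigma(a)$ be the sum of $1/\N\p$ over the primes $\p\nmid\w$ dividing $\gamma^{\kappa a}-1$. We claim that for every integer $A\ge3$,
\begin{equation}\label{eq:split}
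\RR(\kappa,\w,D)\le2\max_{a\le A}\big(e^{D\sigma(a)}-1\big)+\frac{(c_2D\log(A\kappa))^D}{A}.
\end{equation}
If $\fd$ has order $d\le A$, then $1/d\le2\lfloor A/d\rfloor/A$, and $\lfloor A/d\rfloor$ is the number of $a\le A$ with $\fd\mid\gamma^{\kappa a}-1$. These $\fd$ give the first term. If the order lies in $(Y,2Y]$, then $\fd$ divides $\prod_{a\le2Y}(\gamma^{\kappa a}-1)$, so by \eqref{eq:loglog} such $\fd$ contribute at most $O(\log(Y\kappa))^D/Y$. Summing over $Y=2^jA$ and using $\sum_{j\ge0}(1+j)^D2^{-j}\le O(D)^D$ proves \eqref{eq:split}.

(i) Since $\RR$ increases with $D$ and $c_1$ may be enlarged, we may assume that $D$ is large. Take $A=\lceil e^{D^2}\rceil$, so that the last term of \eqref{eq:split} is at most $1/(2D)$. Put $\beta=1/\log D$. There are $O(d)$ primes modulo which $\gamma$ has order $d$. Their norms are congruent to $1$ modulo $d$, and at most $n$ primes share a norm. Hence
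\[
\sum_{\ord_\p(\gamma)=d}\N\p^{\beta-1}\ll\sum_{j\ll d}(jd)^{\beta-1}\ll\beta^{-1}d^{2\beta-1}.
\]
Every $\p\nmid\w$ satisfies $\N\p^{-\beta}\le D^{-c_1}$, so
\[
\sigma(a)\ll D^{-c_1}\log D\prod_{p\mid a}(1-p^{2\beta-1})^{-1}.
\]
We have $p^{2\beta-1}\le e^8/p$ for $p\le D^4$ and $p^{2\beta-1}\le D^{-2}$ for $p>D^4$. An integer $a\le A$ has $O(D^2)$ prime factors, so $\sigma(a)\le D^{-c_1}(\log D)^{O(1)}$. If $c_1\ge3$, the first term of \eqref{eq:split} is also at most $1/(2D)$.

(ii) Let $\kappa_0$ be the product of the orders of $\gamma$ modulo the primes $\p\nmid\gamma$ of norm at most $y$, and put $S(\kappa)=\sum_{\p\mid\gamma^\kappa-1}1/\N\p$. By \eqref{eq:loglog}, $S(\kappa)\le\log\log3\kappa+O(1)$. For small $\tau>0$ we may therefore choose a multiple $\kappa$ of $\kappa_0$ which maximizes $S(\kappa)-\tau\log\kappa$. Comparison with $\kappa_0$ shows that $\log\kappa\le\tau^{-2}$ once $\tau$ is small in terms of $y$. Comparison with $\kappa a$ shows that
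\[
\sigma(a)=S(\kappa a)-S(\kappa)\le\tau\log a .
\]
With $D=y$ and $A=\lceil\tau^{-2y-1}\rceil$, both terms of \eqref{eq:split} tend to zero with $\tau$.
\end{proof}

\section{A correlation estimate for sieve weights}

Put $s=m2^{2^m}$, and fix a finite set $\HH\subset\fa$. Let $y$ be large, and take $\kappa$ and $\w$ from Theorem \ref{thm:rom}(ii). We assume that $y$ is so large that $\w$ is divisible by every prime dividing some $\gamma_j$ or some $[h-h']$ with $h\ne h'$ in $\HH$, and by at least one further prime.

Let $u_0=\gamma_1^{a_0}\gamma_2\cdots\gamma_r$ with $1\le a_0\le\varphi(\w)$. Put $\varepsilon_1=\gamma_1^\kappa$ and $\varepsilon_j=\gamma_j^{\varphi(\w)}$ for $j\ge2$, and define
\[
\mathcal U=\{u_0\varepsilon_1^{a_1}\cdots\varepsilon_r^{a_r}:1\le a_j\le L\},\qquad\mathcal V=\mathcal U-u_0 .
\]
Here $X$ is a large multiple of $\N\w$, and the integer $L\asymp_{\HH,y}\log X$ is chosen so that $\|uh\|\le X^{1/2}$ for all $u\in\mathcal U\cup\{u_0\}$ and $h\in\HH$. We have $|\mathcal V|=L^r$. Moreover $\mathcal V\subset\w$, because each prime factor of $\w$ either divides $u_0$ or divides every $\varepsilon_j-1$.

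We use the Goldston--Y{\i}ld{\i}r{\i}m weights in the smooth form of \cite[Appendix D]{GT2}. Fix a smooth $\chi:\mathbb R\to[0,1]$ supported on $[-1,1]$ with $\chi(0)=1$. Put $R=X^{1/(100s)}$ and
\[
\lambda(\alpha)=\sum_{\substack{\fd\mid[\alpha]\\(\fd,\w)=1}}\mu(\fd)\chi\Big(\frac{\log\N\fd}{\log R}\Big),\qquad\nu=\frac{\lambda^2}{\M\lambda^2},
\]
where $\M$ denotes the mean value of a periodic function on $\fa$. Let $B$ be a cube of side $X$, and let $\tilde\nu$ be the function on $\fa/X\fa$ which agrees with $\nu$ on $B$. Given $b\in\fa$, define
\[
G=\fa\w/X\fa,\qquad\nu_h(x)=\tilde\nu(x+b+u_0h)\qquad(x\in G,\ h\in\HH).
\]

A \emph{system} is a list of $e\le s$ pairs $(h_j,\ell_j)$, where $h_j\in\HH$ and the $\ell_j$ are distinct linear forms in at most $s$ variables with coefficients in $\HH$. Consider a partition of $\{1,\ldots,e\}$ into $e-t$ classes, with $t\ge1$ and with $h_j$ constant on each class. We call the system \emph{nondegenerate} if, for every such partition, the forms $\ell_i-\ell_j$ with $i,j$ in the same class span a $K$-vector space of dimension greater than $t/r$. This way of counting coincidences follows Shao \cite{Shao}. Every system with $e\le r$ is nondegenerate, and so is every subsystem of a nondegenerate system.

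\begin{theorem}\label{thm:corr}
Let $0<\eta<1$. Suppose that $y$ is large in terms of $\HH$ and $\eta$, and that $X$ is large in terms of $\HH$, $\eta$ and $y$. Then for all $B$, $b$ and $u_0$, every nondegenerate system satisfies
\begin{equation}\label{eq:corr}
\Big|\E\prod_{j=1}^e\nu_{h_j}\big(x+\ell_j(\vec v)\big)-1\Big|\le\eta,
\end{equation}
where $x$ runs over $G$ and the coordinates of $\vec v$ run independently over $\mathcal V$.
\end{theorem}

Let $\mathcal Q$ be the set of primes $\p\nmid\w$ with $\N\p\le R$. For large $X$,
\begin{equation}\label{eq:V}
V:=\prod_{\p\in\mathcal Q}\Big(1-\frac1{\N\p}\Big)\asymp\frac{\N\w}{\varphi(\w)\log X}.
\end{equation}
In this section $o(1)$ refers to $X\to\infty$ with $\HH$ and $y$ fixed.

\begin{lemma}\label{lem:mean}
We have $V\le\M\lambda^2\ll V$. Let $\xi_1,\ldots,\xi_q\in\fa$ be distinct, let $e_j\ge1$ be integers with sum $e\le s$, and let $\sigma$ be the sum of $1/\N\p$ over the $\p\in\mathcal Q$ which divide some $[\xi_i-\xi_j]$ with $i\ne j$. Then
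\[
\M\prod_j\nu(\cdot+\xi_j)^{e_j}\ll V^{q-e}\exp(c_3\sigma),\qquad\Big|\M\prod_j\nu(\cdot+\xi_j)-1\Big|\ll\exp\big(c_3(\sigma+y^{-1})\big)-1 .
\]
\end{lemma}

\begin{proof}
Write $\chi(t)=\int\hat\chi(\tau)\exp(i\tau t)\,d\tau$, so that
\[
\lambda(\alpha)=\int\hat\chi(\tau)\prod_{\p\in\mathcal Q,\ \p\mid[\alpha]}\big(1-\N\p^{i\tau/\log R}\big)\,d\tau .
\]
Put $z_{j,\p}=\prod_{l\le2e_j}(1-\N\p^{i\tau_{jl}/\log R})$. By the Chinese remainder theorem, the quantities $\M\prod_j\lambda(\cdot+\xi_j)^{2e_j}$ and $\prod_j\M\lambda^{2e_j}$ are the integrals against $\prod\hat\chi(\tau_{jl})$ of $\prod_{\p\in\mathcal Q}E_\p$ and $\prod_{\p\in\mathcal Q}E_\p^*$ respectively, where
\[
E_\p=\E_{\alpha\in\fa/\fa\p}\prod_{j:\ \p\mid[\alpha+\xi_j]}z_{j,\p},\qquad E_\p^*=\prod_j\Big(1+\frac{z_{j,\p}-1}{\N\p}\Big).
\]
Since $\N\p>y$ is large, $E_\p/E_\p^*=1+O(\N\p^{-1})$. This improves to $1+O(\N\p^{-2})$ when the $\xi_j$ are distinct modulo $\fa\p$. Thus
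\[
\Big|\prod E_\p-\prod E_\p^*\Big|\le\big(\exp(c_3(\sigma+y^{-1}))-1\big)\prod|E_\p^*| .
\]
The bound $z_{j,\p}\ll\min(1,|\tau_{j1}|\log\N\p/\log R)$ gives $\sum_{\p\in\mathcal Q}|z_{j,\p}|/\N\p\ll\log(2+|\tau_{j1}|)$. Hence $\prod|E_\p^*|\le V^q\prod_j(2+|\tau_{j1}|)^{O(1)}$. As $\hat\chi$ decays rapidly, we conclude that $\prod_j\M\lambda^{2e_j}\ll V^q$, and that the two integrals differ by $O\big(V^q(\exp(c_3(\sigma+y^{-1}))-1)\big)$. Finally $\lambda(\alpha)=1$ when no prime of $\mathcal Q$ divides $[\alpha]$, so $\M\lambda^2\ge V$. Dividing by $(\M\lambda^2)^e$ completes the proof.
\end{proof}

\begin{lemma}\label{lem:cube}
Uniformly in $B$, in $b$, and in $\xi_1,\ldots,\xi_e\in\fa$ with $e\le s$ and $\|\xi_j\|\ll X^{1/2}$, we have
\[
\E_{x\in G}\prod_j\tilde\nu(x+b+\xi_j)=\M\prod_j\nu(\cdot+\xi_j)+o(1).
\]
\end{lemma}

\begin{proof}
The left side is an average over $\alpha\in B$ with $\alpha\equiv b\pmod{\fa\w}$. Apart from a proportion $O_\w(X^{-1/2})$ of these $\alpha$, all the points $\alpha+\xi_j$ lie in $B$. Since $\nu\ll R^3$, we may replace $\tilde\nu$ by $\nu$. The product then expands into $O(R^{2s})$ indicator functions with coefficients $O(R^s)$. Each is defined by congruences to moduli coprime to $\w$, and so has the same density in $b+\fa\w$ as in $\fa$. Each is also periodic modulo a rational integer at most $R^{2s}$, so its average over our set of $\alpha$ differs from this density by $O_\w(R^{2s}/X)$.
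\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:corr}]
Put $\xi_j=u_0h_j+\ell_j(\vec v)$. By Lemma \ref{lem:cube}, it is enough to average $\M\prod\nu(\cdot+\xi_j)$ over $\vec v$.

Consider first the $\vec v$ for which the $\xi_j$ take only $e-t$ values, with $t\ge1$. If $\xi_i=\xi_j$, then $u_0(h_i-h_j)\in\fa\w$, which forces $h_i=h_j$ by our assumption on $y$; hence $\ell_i(\vec v)=\ell_j(\vec v)$. For a given pattern of coincidences, these equations determine $d>t/r$ of the variables in terms of the others. The pattern thus has probability at most $L^{-rd}\le L^{-t-1}$. By Lemma \ref{lem:mean}, \eqref{eq:loglog} and \eqref{eq:V}, the mean value for such $\vec v$ is $\ll(\log X)^t(\log\log X)^{O(1)}$. So these $\vec v$ have probability $o(1)$ and contribute $o(1)$.

For the remaining $\vec v$ we use the last estimate of Lemma \ref{lem:mean}. The primes of norm exceeding $\log^2X$ contribute $O(1/\log X)$ to $\sigma$. Let $\sigma_{ij}$ be the sum of $1/\N\p$ over the other $\p\in\mathcal Q$ which divide $[\xi_i-\xi_j]$. Then
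\[
\exp\Big(c_3\sum_{i<j}\sigma_{ij}\Big)-1\le\sum_{i<j}\big(\exp(c_3s^2\sigma_{ij})-1\big),
\]
and $\exp(c_3s^2/\N\p)\le1+y/\N\p$ for large $y$. Some variable has a nonzero coefficient $h-h'$ in $\ell_i-\ell_j$. Fix the other variables, as well as the exponents $a_2,\ldots,a_r$ of this one. Then $\xi_i-\xi_j=\zeta\gamma^{\kappa a_1}+\xi$, where $\zeta=(h-h')u_0\varepsilon_2^{a_2}\cdots\varepsilon_r^{a_r}$. Lemma \ref{lem:moment} gives
\[
\E\exp(c_3s^2\sigma_{ij})\le1+\RR(\kappa,\w,y)+o(1)\le1+y^{-1}+o(1).
\]
The average in \eqref{eq:corr} is therefore $1+O(1/y)+o(1)$.
\end{proof}

\section{A transference inequality}

In this section and the next we assume that $r\ge r(m)$ and that \eqref{eq:corr} holds for all nondegenerate systems. No other property of the functions $\nu_h\ge0$ is used. Here $o(1)$ denotes a quantity bounded by a function of $m$ and $\eta$ which tends to zero with $\eta$.

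Let $\KK\subset\HH$ have $k\ge2m$ elements. We give $\Omega=\KK\times G$ the uniform probability measure, with inner product $\langle\cdot,\cdot\rangle$ and norm $\|\cdot\|_2$, and we now write $\nu$ for the function $(h,x)\mapsto\nu_h(x)$. All functions are real. For $0\le f\le\nu$, define $\Lambda_0=1$ and
\[
\Lambda_j=\E\prod_{i=1}^jf(h_i,x+h_iv),
\]
where the average is over $x\in G$, $v\in\mathcal V$ and distinct $h_1,\ldots,h_j\in\KK$.

\begin{theorem}\label{thm:transfer}
If $0\le f\le\nu$ and $\rho:=\E f\le1$, then
\[
\Lambda_m\ge\rho^m-\frac{16m^2\rho}k-o(1).
\]
\end{theorem}

Fix $2\le j\le m$, and define an operator $M$ on functions on $\Omega$ by
\[
M\phi(h,x)=\E\ \phi\big(h_2,x+(h_2-h)v\big)\prod_{i=3}^jf\big(h_i,x+(h_i-h)v\big),
\]
where $v\in\mathcal V$ and $h_2,\ldots,h_j$ are distinct elements of $\KK\setminus\{h\}$. Then
\begin{equation}\label{eq:form}
\langle\phi,M\psi\rangle=\E\ \phi(h_1,x+h_1v)\psi(h_2,x+h_2v)\prod_{i=3}^jf(h_i,x+h_iv),
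\end{equation}
so $M$ is symmetric and has nonnegative kernel. The theorem will be derived from the next proposition, whose proof occupies Section 5.

\begin{proposition}\label{prop:square}
If $|\phi|\le1+\nu$, then $\langle\nu-1,(M\phi)^2\rangle\ll\eta^{1/s}$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:transfer}]
Any real numbers $a_h$ satisfy $\sum_{h\ne h'}a_ha_{h'}\ge-\sum_ha_h^2$. We apply this in \eqref{eq:form} to the $k-j+2$ possible values of $h_1$ and $h_2$, with the other variables fixed. It follows that for every $\phi$,
\begin{equation}\label{eq:psd}
\langle\phi,M\phi\rangle\ge-\frac2k\langle\phi^2,M1\rangle .
\end{equation}
This is useless for $\phi=f-\rho$, since $\|f\|_2$ is unbounded. We shall replace $f$ by a function of bounded mean square on which $M$ acts in nearly the same way.

We first truncate $M$. Let $P$ be the function obtained from $M(1+\nu)$ by replacing each factor $f$ by $\nu$, so that $M(1+\nu)\le P$. Expanding the square produces systems of at most $2m-1\le r$ forms, and so \eqref{eq:corr} gives
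\[
\langle1+\nu,(P-2)^2\rangle=8-16+8+O(\eta)\ll\eta .
\]
Let $E=\{P\le4\}$. Off $E$ we have $P\le2(P-2)$, and therefore $\langle(1+\nu)\one_{E^c},P^2\rangle\ll\eta$. Define $T\phi=\frac14\one_EM(\one_E\phi)$. Then $T$ is symmetric, has nonnegative kernel, and satisfies $T(1+\nu)\le1$. In particular its eigenvalues lie in $[-1,1]$. By \eqref{eq:psd},
\begin{equation}\label{eq:Tpsd}
\langle\phi,T\phi\rangle\ge-\frac2k\|\phi\|_2^2\qquad\text{for all }\phi.
\end{equation}
Suppose that $|\phi|\le1+\nu$. We have $M\phi-4T\phi=\one_{E^c}M\phi+\one_EM(\one_{E^c}\phi)$. The two terms have disjoint supports, and the second is at most $4$ in absolute value. By the symmetry of $M$,
\begin{equation}\label{eq:trunc}
\langle1+\nu,(M\phi-4T\phi)^2\rangle\le\langle(1+\nu)\one_{E^c},P^2+4P\rangle\ll\eta .
\end{equation}
Since $|T\phi|\le1$, Proposition \ref{prop:square} and the Cauchy--Schwarz inequality now give
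\begin{equation}\label{eq:Tsquare}
\langle\nu,(T\phi)^2\rangle\le\|T\phi\|_2^2+\eta_1\qquad(|\phi|\le1+\nu),
\end{equation}
where $\eta_1$ is $\eta^{1/s}$ times a constant depending only on $m$.

We may assume that $\eta$ is small. Let $J=\lfloor\frac14\log_2(1/\eta_1)\rfloor$, so that $1/J=o(1)$ and $4^J\eta_1=o(1)$. Put
\[
Q(t)=1-(1-t^2)^J,\qquad\psi=Q(T)f,\qquad q=\langle f,\psi\rangle .
\]
On $[-1,1]$ we have $Q^2\le Q$ and $Jt^2(1-Q(t))^2\le Q(t)$. The spectral theorem therefore gives
\[
\|\psi\|_2^2\le q,\qquad\|T(f-\psi)\|_2^2\le q/J .
\]
The polynomial $Q(t)/t$ has no constant term, the absolute values of its coefficients sum to less than $2^J$, and $|T^if|\le1$ for $i\ge1$. Thus $\psi=T\phi$ for some $\phi$ with $|\phi|\le2^J$, and $|\psi|\le2^J$. By Cauchy--Schwarz and \eqref{eq:Tsquare},
\[
q^2\le\rho\langle\nu,\psi^2\rangle\le\rho(q+4^J\eta_1),
\]
so $q\le\rho+o(1)$. Applying \eqref{eq:Tsquare} to $2^{-J}(f-\psi)$, we find that $\langle1+\nu,(T(f-\psi))^2\rangle=o(1)$. Consequently
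\[
\langle f-\rho,T(f-\rho)\rangle-\langle\psi-\rho,T(\psi-\rho)\rangle=\langle f,T(f-\psi)\rangle+\langle\psi-2\rho,T(f-\psi)\rangle=o(1),
\]
where we used Cauchy--Schwarz with the weight $\nu$ on the first term and with no weight on the second. Since $\|\psi-\rho\|_2^2\le4\rho+o(1)$, it follows from \eqref{eq:Tpsd} and \eqref{eq:trunc} that
\[
\Lambda_j-2\rho\Lambda_{j-1}+\rho^2\Lambda_{j-2}=\langle f-\rho,M(f-\rho)\rangle\ge-\frac{32\rho}k-o(1).
\]
This holds for $2\le j\le m$. As $\Lambda_1-\rho\Lambda_0=0$ and $\rho\le1$, induction gives $\Lambda_j-\rho\Lambda_{j-1}\ge-32(j-1)\rho/k-o(1)$. A second induction proves the theorem.
\end{proof}

\section{Proof of Proposition \ref{prop:square}}

\subsection{Initial reductions}
Expand the square, fix all of the elements of $\KK$ which occur, and translate $x$. With $t=j-1$, it suffices to prove that $I\ll\eta^{1/s}$, where
\[
I=\E_{x,v,v'}\ g(x+hv+hv')\prod_{l=1}^t\phi_l(x+h_lv+hv')\,\phi_l'(x+hv+h_l'v').
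\]
Here $g=\nu_h-1$, $|\phi_l|\le1+\nu_{h_l}$ and $|\phi_l'|\le1+\nu_{h_l'}$. The elements $h,h_1,\ldots,h_t$ are distinct, and so are $h,h_1',\ldots,h_t'$.

We call the functions $1+\nu_{h'}$ \emph{weights}. Consider an average of a product of weights and copies of $g$ along a nondegenerate system. On expanding and using \eqref{eq:corr}, we see that it is $O(1)$, and that it is $O(\eta)$ if $g$ occurs at least once. Our task is to reduce $I$ to such an average. The set $\mathcal V$ has no additive structure, so we translate only the variable $x$.

\subsection{The case $m\ge3$}
Now $r\ge s$, so every system is nondegenerate. Consider an average $I'$ along a system in which each factor is $g$, a weight, or an unspecified function bounded by a weight. Choose a variable $z$ and an element $c\in\HH$ which is not the coefficient of $z$ in any factor $g$. After replacing $x$ by $x-cz$, the factors in which $z$ had coefficient $c$ no longer involve $z$. Bound these factors by their weights, and apply the Cauchy--Schwarz inequality, with their product as weight, to duplicate $z$. Then replace $x$ by $x+cz_0+cz_1$. This gives $|I'|^2\ll I''$, where $I''$ is obtained from $I'$ by the following rules.
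\begin{itemize}
\item A factor with form $cz+\ell$ becomes a single weight with form $cz_0+cz_1+\ell$.
\item A factor with form $az+\ell$, where $a\ne c$, becomes two copies of the same function, with forms $az_0+cz_1+\ell$ and $cz_0+az_1+\ell$.
\end{itemize}
The new forms are again distinct and have coefficients in $\HH$.

Starting from $I$, we carry out $t$ rounds. In round $l$ we apply this step once to each variable present at the start of the round. We take $c=h_l$ if the variable descends from $v$, and $c=h_l'$ if it descends from $v'$. This is permitted: in a factor $g$, the coefficient of a descendant of $v$ not yet treated in round $l$ is one of $h,h_1,\ldots,h_{l-1}$, and similarly for $v'$. At the start of round $l$, each copy of $\phi_l$ has coefficient $h_l$ on some descendant of $v$. It and its duplicates retain this coefficient until that variable is treated, at which point they become weights. The same holds for $\phi_l'$.

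After $2+4+\cdots+2^t\le2^m-2$ steps, only weights and copies of $g$ remain, and at least one copy of $g$ is present. Throughout, there are at most $2^m\le s$ variables and at most $(2m-1)2^{2^m-2}\le s$ factors. The final average is $O(\eta)$. Since $2^{2^m-2}\le s$, we obtain $I\ll\eta^{1/s}$.

\subsection{The case $m=2$}
Here $t=1$ and we know only that $r\ge3$, so we use a more economical system. Put $p=(h-h_1)v$ and $p'=(h-h_1')v'$, and let $w=1+\nu_{h_1}$ and $w'=1+\nu_{h_1'}$. Translating $x$ gives
\[
I=\E\ g(x+p+p')\phi_1'(x+p)\phi_1(x+p').
\]
Let $Z_x$ be the operator on $L^2(\mathcal V)$, with the uniform probability measure, whose kernel is $w'(x+p)^{1/2}g(x+p+p')w(x+p')^{1/2}$. Then
\[
|I|\le\E_x\|Z_x\|_{\mathrm{op}}\big(\E_{v,v'}w'(x+p)w(x+p')\big)^{1/2}\ll\big(\E_x\|Z_x\|_{\mathrm{op}}^2\big)^{1/2},
\]
and hence
\begin{equation}\label{eq:hex}
I^6\ll\E_x\operatorname{tr}\big((Z_xZ_x^*)^3\big)=\E\prod_{i\in\Z/6\Z}w_i(x+p_i)\,g(x+p_i+p_{i+1}).
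\end{equation}
Here $w_i=w'$ and $p_i=(h-h_1)v_i$ for odd $i$, while $w_i=w$ and $p_i=(h-h_1')v_i$ for even $i$. Adding $h_1(v_1+v_3+v_5)+h_1'(v_2+v_4+v_6)$ to $x$ puts all coefficients in $\HH$, so these twelve forms make up a system.

We check that it is nondegenerate. Take a partition as in the definition, and let $d$ be the dimension of the corresponding span. Since $h\notin\{h_1,h_1'\}$, no class contains both a form $p_i$ and a form $p_{i'}+p_{i'+1}$. Suppose that the former fall into $6-t_1$ classes and the latter into $6-t_2$ classes, where $t_1+t_2\ge1$. The $p_i$ are linearly independent, so $d\ge t_1$. Up to scaling, the only linear relation among the $p_i+p_{i+1}$ is that their alternating sum vanishes. Hence $d\ge t_2$, unless each of their classes contains equally many odd and even indices. In that event $d\ge t_2-1$ and $t_2\ge3$. Thus either $t_1+t_2\le2d$, or else $t_1+t_2\le2d+1$ and $d\ge2$. In both cases $t_1+t_2<3d\le rd$, as required.

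The right side of \eqref{eq:hex} is therefore $O(\eta)$, and $I\ll\eta^{1/6}\le\eta^{1/s}$. This proves Proposition \ref{prop:square}.

\section{Proofs of Theorems \ref{thm:units}, \ref{thm:sharp} and \ref{thm:cube}}

An arbitrary set $\A$ may be badly distributed modulo $\w$, and $\w$ is much larger than the gap we seek. The next lemma finds many well populated residue classes at bounded distance from one another, uniformly in $\w$.

Let $\HH=\{0,\ldots,Y-1\}^n\subset\fa$ with $Y\ge2$, and put $H=Y^n$. Let $y_0=\exp(c_4\log^2H)$. We take $c_4$ so large that $y_0$ exceeds $4H^2$, $\exp(c_1\log^2(8H^2))$, the absolute norms of the $\gamma_j$, and $\N[h-h']$ for all distinct $h,h'\in\HH$. Let $\w_0$ be the product of the primes of norm at most $y_0$, and put
\[
V_0=\varphi(\w_0)/\N\w_0\asymp(\log H)^{-2}.
\]

\begin{lemma}\label{lem:class}
Let $\w=\w_0\w_1$ be squarefree, and let $\mathcal C$ be the set of $c\in\fa/\fa\w$ with $[c]$ coprime to $\w$. Suppose that $\Delta:\fa/\fa\w\to[0,1]$ vanishes off $\mathcal C$ and has average at least $\delta_1\ge1/H$ on $\mathcal C$. Then there are $b\in\fa$, $u_0=\gamma_1^{a_0}\gamma_2\cdots\gamma_r$ with $1\le a_0\le\varphi(\w)$, and $\KK\subset\HH$ such that
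\[
\sum_{h\in\KK}\Delta(b+u_0h)\ge\frac{\delta_1}4\big(|\KK|+HV_0\big).
\]
\end{lemma}

\begin{proof}
Choose $u=\gamma_1^a\gamma_2\cdots\gamma_r$ with $a$ uniform in $\{1,\ldots,\varphi(\w)\}$. Then choose $b$ uniformly among the classes modulo $\fa\w$ for which $[b+uh]$ is coprime to $\w_1$ for all $h\in\HH$. This excludes exactly $H$ classes modulo $\fa\p$ for each $\p\mid\w_1$. Let $\KK=\{h\in\HH:b+uh\in\mathcal C\}$, so that $|\KK|$ has expectation $HV_0$.

Fix $h\in\HH$. The expectation of $\Delta(b+uh)$ is $V_0\,\E_{c\in\mathcal C}\Delta(c)Z(c)$, where $Z=\E_uZ_u$ and
\[
Z_u(c)=\prod_{\p\mid\w_1}\frac{\N\p-1}{\N\p-H}\,\one\big[c+u(h'-h)\notin\fa\p\text{ for all }h'\in\HH\setminus\{h\}\big].
\]
Each $Z_u$ has mean $1$ on $\mathcal C$. Given $u$ and $u'$, let $\iota_\p$ be the number of pairs $h',h''\in\HH\setminus\{h\}$ such that $\p$ divides $[u(h'-h)-u'(h''-h)]$. Let $\sigma_{h',h''}$ be the sum of $1/\N\p$ over the $\p\mid\w_1$ which divide this ideal. Since $(\N\p-1)(\N\p-2H+1)\le(\N\p-H)^2$, convexity gives
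\[
\E_{c\in\mathcal C}Z_uZ_{u'}=\prod_{\p\mid\w_1}\frac{(\N\p-1)(\N\p-2H+1+\iota_\p)}{(\N\p-H)^2}\le\prod_{\p\mid\w_1}\Big(1+\frac{4\iota_\p}{\N\p}\Big)\le\E_{h',h''}\exp(4H^2\sigma_{h',h''}).
\]
We have $\exp(4H^2/\N\p)\le1+8H^2/\N\p$. Averaging over $u$ by Lemma \ref{lem:moment}, and using Theorem \ref{thm:rom}(i), we obtain
\[
\E_{c\in\mathcal C}(Z-1)^2\le\RR(1,\w_0,8H^2)\le\frac1{8H^2}.
\]
Thus $\E_{c\in\mathcal C}\Delta Z\ge\delta_1-1/(2H)\ge\delta_1/2$. The sum in the lemma therefore has expectation at least $\delta_1HV_0/2$. This equals the expectation of the right side, so a suitable choice exists.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cube}]
We choose the parameters in the following order. Put $\delta_1=c_5\delta$, where $c_5$ is the small constant specified below. Let $H$ be the least $n$th power exceeding $C_0H_m(\delta)$, where $C_0$ is a large constant. Since $\log H\ll\log C_0\cdot\log(2/\delta)$, we can ensure that
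\begin{equation}\label{eq:H}
H\ge1/\delta_1,\qquad(\delta_1/4)^{m-1}HV_0\ge32m^2 .
\end{equation}
Next choose $\eta$ so that the term $o(1)$ in Theorem \ref{thm:transfer} is at most $\frac14(\delta_1/4)^m$. Then choose $y\ge y_0$ large enough for Theorem \ref{thm:corr}; this fixes $\kappa$ and $\w$. Finally let $X$ be large. Enlarging the cube $B\supset\A$ slightly, we may assume that $\N\w\mid X$ and $|\A|\ge\delta X^n/(2\log X)$.

For $\alpha\in\A$, the prime $[\alpha]$ has norm greater than $R$ and does not divide $\w$, so $\lambda(\alpha)=1$. Identify $B$ with $\fa/X\fa$, and put
\[
\tilde f=\frac{\one_\A}{2\M\lambda^2}\le\frac{\tilde\nu}2,\qquad\Delta(c)=\E_{x\in G}\tilde f(x+c).
\]
Then $\Delta$ vanishes off $\mathcal C$, and $\Delta\le1$ by Lemma \ref{lem:cube}. By Lemma \ref{lem:mean} and \eqref{eq:V}, its average on $\mathcal C$ is
\[
\frac{|\A|\,\N\w}{2X^n\varphi(\w)\,\M\lambda^2}\ge c_5\delta
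\]
for a constant $c_5$ which does not depend on $\w$ or $\delta$.

Take $b$, $u_0$ and $\KK$ from Lemma \ref{lem:class}, and put $k=|\KK|$ and $f(h,x)=\tilde f(x+b+u_0h)$. The mean $\rho$ of $f$ satisfies $\delta_1/4\le\rho\le1$ and $k\rho\ge\delta_1HV_0/4$. By \eqref{eq:H}, we have $k\ge k\rho^{m-1}\ge32m^2$. Theorems \ref{thm:corr} and \ref{thm:transfer} now give
\[
\Lambda_m\ge\tfrac12\rho^m-\tfrac14(\delta_1/4)^m\ge\tfrac14(\delta_1/4)^m .
\]
Observe that $f(h,x+hv)=\tilde f(x+b+uh)$ with $u=u_0+v\in\mathcal U$, and that $\tilde f\ll\log X$. Hence, for some distinct $h_1,\ldots,h_m\in\HH$, there are $\gg_\delta X^n(\log X)^{r-m}$ pairs $(\alpha,u)\in B\times\mathcal U$ such that every $\alpha+uh_i$ is congruent modulo $X\fa$ to an element of $\A$.

Discard the $O(X^{n-1/2}L^r)$ pairs for which $\alpha$ lies within $X^{1/2}$ of the boundary of $B$. For the others, $\alpha+uh_i\in\A$. Finally, for each $u$ and $i\ne j$, the polynomial $F(\alpha+uh_i)^2-F(\alpha+uh_j)^2$ in the coordinates of $\alpha$ is nonzero at $\alpha=-uh_i$. It therefore has $O(X^{n-1})$ zeros in $B$, and discarding these makes the norms distinct.
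\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:units}]
Let $\gamma_1,\ldots,\gamma_r$ be independent units. Each $\p\in\PP$ equals $[\alpha]$ for some $\alpha\in\fa$ with $\|\alpha\|\ll x^{1/n}$. Choose one such $\alpha$ for each $\p\in\PP$ of norm greater than $x^{2/3}$. These form a set $\A$ of size $\gg\delta X^n/\log X$ in a cube of side $X\asymp x^{1/n}$. Apply Theorem \ref{thm:cube} and put $\beta=\alpha/u$, so that $[\beta+h_i]=[\alpha+uh_i]\in\PP$. The element $\beta$ determines the ideal $[\beta+h_1]$, hence its chosen generator $u(\beta+h_1)$, and hence $u$. So distinct pairs $(\alpha,u)$ give distinct $\beta$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:duke}]
Choose a representing vector for each $p\in\mathcal D_\theta$ with $p\le x$. Its last $n-1$ coordinates are at most $x^{1/n-\theta}$ in absolute value. Its first is $O(x^{1/n})$, since otherwise every conjugate of $\sum x_j\alpha_j$ would exceed $x^{1/n}$ in absolute value. These vectors are covered by $O(x^\theta)$ cubes of side $X=\lceil x^{1/n-\theta}\rceil$. By \eqref{eq:duke}, one cube contains $\gg_\theta X^n/\log X$ of them with $p>\sqrt X$. Apply Theorem \ref{thm:cube} with totally positive units $\gamma_j$, so that $F(\alpha/u+h_i)=F(\alpha+uh_i)\in\mathcal D_\theta$. The $h_i$ are bounded independently of $x$, and the primes obtained exceed $\sqrt X$. Letting $x\to\infty$ proves the corollary.
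\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Let $Y\to\infty$, and let $\q$ be the product of the primes of degree one and norm at most $Y$. By the prime ideal theorem, $\varphi(\q)=e^{Y+o(Y)}$ and $\q$ has $e^{o(Y)}$ divisors.

The exponent of $(\OO/\q)^\times$ divides $\operatorname{lcm}\{p-1:p\le Y\}$, and we claim that this is $e^{o(Y)}$. Fix $J$. The primes $\ell\le Y/J$ and the higher prime powers contribute $O(Y/J)+o(Y)$ to its logarithm. If a prime $\ell>Y/J$ divides some $p-1$, then $j\ell+1$ is prime for some $j\le J$. By Brun's sieve there are $O_J(Y/\log^2Y)$ such $\ell\le Y$. Since $J$ is arbitrary, the claim follows. As $\OO^\times$ is finitely generated, its image $U$ modulo $\q$ also has size $e^{o(Y)}$.

Put $H=e^{(1-\epsilon/2)Y}$. Call $c\in(\OO/\q)^\times$ \emph{bad} if $c(u-u')\equiv h\pmod\q$ for some $u,u'\in U$ and some $h\ne0$ with $\|h\|^n\le H$. Given $u$, $u'$ and $h$, there are at most $\N(h\OO+\q)$ such $c$. Distinct elements of an ideal $\fd$ are at distance $\gg\N\fd^{1/n}$, so $\fd$ contains $O(H/\N\fd)$ of these $h$. The number of bad classes is therefore
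\[
\ll|U|^2\sum_{\fd\mid\q}\N\fd\cdot\frac H{\N\fd}=He^{o(Y)},
\]
which is less than $\varphi(\q)$ for large $Y$. Choose a class $c$ which is not bad, and let $\PP$ be the set of prime ideals having a generator congruent to $c$. These are the primes in one ray class, so $\PP$ has density at least $\delta=1/(h_K\varphi(\q))$, where $h_K$ is the class number. Any two distinct generators $\beta,\beta'$ of ideals in $\PP$ satisfy $\|\beta-\beta'\|^n>H\ge\delta^{-1+\epsilon}$.
\end{proof}

\end{document}
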